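\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\tit}[1]{\emph{\textbf{#1.\ }}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Winf}{\W_{\infty}}
\newcommand{\Wt}{\W_{\mathrm{t}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ch}{\mathsf{C}}
\newcommand{\Cat}{\mathcal{C}\mathit{at}}
\newcommand{\Catf}{\Cat_{\mathrm{f}}}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
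\newcommand{\Homint}{\operatorname{\underline{\mathsf{Hom}}}}
\newcommand{\Map}{\operatorname{\mathsf{Map}}}
\newcommand{\Tot}{\operatorname{\mathsf{Tot}}}
\newcommand{\Cone}{\operatorname{\mathsf{Cone}}}

\title[Exact squares of finite categories]{Homotopy exact squares of finite categories,\\ and the limits of Grothendieck's axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cisinski proved Grothendieck's conjecture that the weak homotopy equivalences form the smallest basic localizer. It follows that homotopy exact squares satisfy base change in every derivator. We show that, for categories with fewer than $\lambda$ arrows, each of these statements holds if and only if the infinite cardinal $\lambda$ is uncountable. On finite categories, a growth condition on chain homotopies gives a smaller basic localizer, for which an explicit contractible category with $35$ objects is not aspherical. No recursively enumerable set of first-order axioms valid for spaces, or for spectra, restores base change. We also prove that every basic localizer of $\Cat$ defines a derivator if and only if the universe satisfies Vop\v{e}nka's principle.
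\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This article examines the range of validity of two theorems on which the theory of homotopy exact squares rests. To a square of small categories
\[
\mathcal{D}\ =\quad
\vcenter{\xymatrix{
A'\ar[r]^{v}\ar[d]_{u'}\ar@{}[dr]|{\swarrow\,\alpha}&A\ar[d]^{u}\\
B'\ar[r]_{w}&B
}}
\qquad\alpha:uv\to wu'\ ,
\]
a derivator $\D$ attaches a base change morphism $w^*u_*\to u'_*v^*$. Extending work of Guitart~\cite{Guit}, Maltsiniotis showed in~\cite{Mal} that the invertibility of this morphism is governed by the class $\W_\D$ of functors which induce isomorphisms in cohomology with constant coefficients in $\D$. This class is a \emph{basic localizer} in the sense of Grothendieck: apart from formal saturation properties, this means that categories with a terminal object are equivalent to a point, and that a relative form of Quillen's Theorem~A~\cite{Qu} holds.
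\smallbreak

The first theorem was conjectured by Grothendieck~\cite{PS} and proved by Cisinski~\cite{CiMin}: the class $\Winf$ of functors whose nerve is a weak homotopy equivalence is the smallest basic localizer. Consequently the \emph{homotopy exact} squares, which are defined by the contractibility of certain nerves, satisfy base change in all derivators (see also~\cite{Hel} and~\cite[section~3]{GPS}). This is what allows one to compute in an arbitrary derivator by means of ordinary topology. The proof passes through infinite categories, even when one starts with finite ones. Derivators, however, are often given only on a smaller $2$-category of diagrams, and Coley points out in~\cite[section~7]{Co} that nothing then seems to guarantee the results on basic localizers. We settle the question for all domains defined by a bound on cardinality.
\smallbreak

\emph{Let $\lambda$ be an infinite cardinal, and take as diagrams the categories with fewer than $\lambda$ arrows. Then $\Winf$ is the smallest basic localizer if and only if $\lambda$ is uncountable. The same condition is necessary and sufficient for homotopy exact squares to satisfy base change in every derivator, or in every triangulated derivator} (theorem~\ref{main}).
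\smallbreak

We establish the failure on finite categories in two ways. The first is explicit. We define a basic localizer by requiring chain homotopies to have norm at most $2^{P(n)}$ in degree $n$, for some polynomial $P$, and we exhibit a contractible category with $35$ objects which has no such contraction (theorem~\ref{notminimal}). The second shows that adding axioms does not help. For any recursively enumerable first-order theory of derivators satisfied by spaces, by spectra, or by complexes of abelian groups, there is an infinite sequence of homotopy exact squares of finite categories for which base change can be prescribed to hold or to fail, independently for each square (theorem~\ref{independence}).
\smallbreak

The second theorem goes from localizers to derivators. Given a basic localizer $\W$ of $\Cat$, one obtains a prederivator $\Hot_\W$ by localizing categories of diagrams in $\Cat$; Grothendieck studies it in~\cite[chapter~VI]{Der}. Cisinski proved that it is a derivator when $\W$ is generated by a small set~\cite{CiDer,CiAst}. We determine when this hypothesis can be dropped.
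\smallbreak

\emph{The prederivator $\Hot_\W$ is a derivator for every basic localizer $\W$ if and only if the universe satisfies Vop\v{e}nka's principle. The same condition is necessary and sufficient for every basic localizer to be that of a model category} (theorem~\ref{vopenka}). In particular, both statements are false for the smallest uncountable universe.
\smallbreak

Here sufficiency is a combination of known results. The link between Vop\v{e}nka's principle and the accessibility of homotopy localizations is due to Casacuberta, Scevenels and Smith~\cite{CSS} and to Prze\'zdziecki~\cite{Pr}, whose functor from graphs to groups we use. What we add is the failure of the axioms of derivators. It does not follow from non-accessibility alone, since a non-accessible localization may be reflective, and since the axioms do not require small sets of morphisms.
\smallbreak

The first section recalls the definitions, and deduces the case of an uncountable cardinal from Cisinski's theorem. The second introduces the tempered basic localizer. Its main ingredient is the homological perturbation argument, with estimates; growth conditions in the degree are familiar from entire cyclic cohomology~\cite{Con}. In the third section, finite transducers are realized in the chain complexes of finite categories. We borrow from the theory of self-similar groups the description of an automaton by a bimodule~\cite{Nek}; the idea of encoding undecidable problems in homological invariants of finite objects appears in Anick's work~\cite{An}. The fourth section constructs the exotic derivators, by a diagonal argument modelled on Kripke's flexible predicates~\cite{Kr}. The last section, which depends only on the first, treats the prederivators $\Hot_\W$.

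\section{Reminders on basic localizers and derivators\\ with a given domain}

\begin{paragr}\tit{Domains}
We fix a universe $\U=V_\kappa$, where $\kappa$ is an uncountable strongly inaccessible cardinal, and call its elements \emph{small}. For an infinite cardinal $\lambda\leqslant\kappa$, we write $\Cat_\lambda$ for the $2$-category of small categories with fewer than $\lambda$ arrows. Thus $\Cat_\kappa=\Cat$, and $\Cat_{\aleph_0}=\Catf$ consists of the finite categories. The terminal category is denoted by $e$. A category is called \emph{contractible} or \emph{simply connected} if the realization of its nerve is.
\end{paragr}

\begin{paragr}\tit{Basic localizers}\label{defloc}
A \emph{basic localizer} of $\Cat_\lambda$ is a set $\W$ of arrows of $\Cat_\lambda$, not necessarily small, with the following properties~\cite[1.1]{Mal}.
\begin{itemize}
\item[LA] It contains the identities and has the two-out-of-three property. If $ri$ is an identity and $ir\in\W$, then $r\in\W$.
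\item[LB] It contains $A\to e$ whenever $A$ has a terminal object.
\item[LC] It contains every functor $u:A\to B$ over a category $C$ such that, for all objects $c$ of $C$, it contains $u/c:A/c\to B/c$.
\end{itemize}
A category $A$ is \emph{$\W$-aspherical} if $A\to e$ belongs to $\W$. An intersection of basic localizers is a basic localizer. The weak homotopy equivalences form a basic localizer of each $\Cat_\lambda$, denoted by $\Winf$. Cisinski's theorem~\cite[theorem~2.2.11]{CiMin} states that every basic localizer of $\Cat$ contains $\Winf$.
\end{paragr}

\begin{paragr}\tit{Exact squares}\label{defexact}
Let $\mathcal D$ be a square, with the notation of the introduction. For objects $a$ of $A$ and $b'$ of $B'$ and an arrow $g:u(a)\to w(b')$, consider the category of triples
\[
\bigl(a',\ f:a\to v(a'),\ g':u'(a')\to b'\bigr)\quad\text{such that}\quad w(g')\,\alpha_{a'}\,u(f)=g\ .
\]
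The square is \emph{$\W$-exact} if all these categories are $\W$-aspherical~\cite[2.3, 2.4]{Mal}, and \emph{homotopy exact} if it is $\Winf$-exact. We write $\mathcal D_A$ for the square which has $A$ in its upper left corner and $e$ in the three others. It is $\W$-exact if and only if $A$ is $\W$-aspherical.
\end{paragr}

\begin{paragr}\tit{Derivators}\label{defder}
A \emph{derivator with domain $\Cat_\lambda$} is a strict $2$-functor $\D$ from $\Cat_\lambda$ to categories, not necessarily small, contravariant on $1$-cells and $2$-cells, which satisfies the following axioms~\cite[4.2]{Mal}.
\begin{itemize}
\item[Der 1] It takes finite sums to products, up to equivalence.
\item[Der 2] The functors $a^*:\D(A)\to\D(e)$, for $a$ an object of $A$, are jointly conservative.
\item[Der 3] Each $u^*=\D(u)$ has a right adjoint $u_*$ and a left adjoint $u_!$.
\item[Der 4] For $u:A\to B$ and $b$ an object of $B$, the comma squares which define $A/b$ and $b\backslash A$ satisfy base change.
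\end{itemize}
Here a square \emph{satisfies base change} if $w^*u_*\to u'_*v^*$, or equivalently its transpose $v_!u'^*\to u^*w_!$, is invertible. We call $\D$ \emph{triangulated} if it is strong and stable~\cite{GPS}. This means that the functors from $\D(A\times\{0<1\})$ to the category of arrows of $\D(A)$ are full and essentially surjective, that $\D(e)$ has a zero object, and that cartesian and cocartesian squares coincide.
\end{paragr}

\begin{paragr}\tit{The basic localizer of a derivator}\label{locder}
Let $\D$ be a derivator with domain $\Cat_\lambda$, and write $p_A:A\to e$ for the projection. The class $\W_\D$ consists of the functors $u:A\to B$ for which $p_{B*}p_B^*\to p_{A*}p_A^*$ is invertible. We shall use three facts.
\begin{itemize}
\item[i)] The class $\W_\D$ is a basic localizer~\cite[4.5, 4.26]{Mal}.
\item[ii)] The $\W_\D$-exact squares satisfy base change~\cite[theorem~4.24]{Mal}.
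\item[iii)] The square $\mathcal D_A$ satisfies base change if and only if $A$ is $\W_\D$-aspherical, that is, if and only if $p_A^*$ is fully faithful~\cite[proposition~4.18]{Mal}.
\end{itemize}
They are stated in~\cite{Mal} for the domain $\Cat$. Their proofs only form comma categories of the given functors, and so apply to each $\Cat_\lambda$.
\end{paragr}

\begin{prop}\label{uncountable}
If $\lambda$ is uncountable, every basic localizer $\W$ of $\Cat_\lambda$ contains the weak homotopy equivalences of $\Cat_\lambda$.
\end{prop}

\begin{proof}
Read LA, LB and LC as rules, each of which produces an arrow of $\Cat$ from a small set of premises. Starting from the empty set and iterating them $\kappa$ times, one obtains the smallest basic localizer of $\Cat$, which is $\Winf$. For $v\in\Winf$, let $\rho(v)<\kappa$ be the first stage at which $v$ appears.

Let $u$ be a weak homotopy equivalence in $\Cat_\lambda$. As $\lambda$ is uncountable, there is an elementary substructure $\mathfrak M$ of $(\U,\in,\rho)$, of cardinality less than $\lambda$, which contains $u$ and all objects and arrows of its source and target. For a category $A\in\mathfrak M$, let $A^\flat$ be the subcategory formed by the objects and arrows which belong to $\mathfrak M$. It lies in $\Cat_\lambda$. By elementarity, a functor $v\in\mathfrak M$ restricts to a functor $v^\flat$, the category $A^\flat$ has a terminal object if $A$ has one, and $(A/c)^\flat=A^\flat/c$ for a functor $A\to C$ in $\mathfrak M$ and an object $c$ of $C^\flat$.

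We show by induction on $\rho(v)$ that $v^\flat\in\W$ for all $v\in\Winf\cap\mathfrak M$. By elementarity, $v$ follows from premises of smaller rank by an instance of a rule whose data lie in $\mathfrak M$. Applying $\flat$ gives an instance of the same rule, whose premises are restrictions of premises lying in $\mathfrak M$. In the case of LC, these are the $(v/c)^\flat$ for $c$ in $C^\flat$. Hence $v^\flat\in\W$. Since $u^\flat=u$, the proposition follows.
\end{proof}

\section{The tempered basic localizer}

\begin{paragr}\tit{Tempered complexes}\label{deftemp}
A sequence $(c_n)$ of non-negative real numbers is \emph{tempered} if there is a polynomial $P$ such that $c_n\leqslant 2^{P(n)}$ for all $n\geqslant0$. Tempered sequences are stable under sums, products and shifts. They also have the two following properties.
\begin{itemize}
\item[T1] If $(c_n)$ is tempered, so is $(1+c_n+\dots+c_n^n)$.
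\item[T2] If $(a_n)$ and $(b_n)$ are tempered and $c_n\leqslant a_nc_{n-1}+b_n$ for $n\geqslant1$, then $(c_n)$ is tempered.
\end{itemize}

A \emph{based group} is a free abelian group with a chosen finite basis, endowed with the $\ell^1$-norm. Direct sums and tensor products receive the evident bases. The operator norm $\|f\|$ of a homomorphism is the largest norm of the image of a basis element. A homogeneous map $f=(f_n)$ of graded based groups is \emph{tempered} if $(\|f_n\|)$ is. A \emph{tempered complex} is a bounded below chain complex of based groups with tempered differential.

Tempered complexes and tempered homogeneous maps form a differential graded category, stable under shifts and cones. Its homotopy category $\K$, whose morphisms are the tempered chain maps modulo tempered homotopies, is therefore triangulated. A \emph{tempered equivalence} is a tempered chain map which is invertible in $\K$; equivalently, its cone has a tempered contraction.
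\end{paragr}

\noindent
For double complexes, temperedness refers to the total degree. The horizontal and vertical differentials $d'$ and $d''$ anticommute.

\begin{lemma}\label{perturb}
Let $f:E\to E'$ be a tempered morphism of first quadrant double complexes of based groups with tempered differentials. Suppose that $f$ is a homotopy equivalence on each column, and that the inverses and homotopies can be chosen to form tempered maps. Then $\Tot f$ is a tempered equivalence. The same holds with rows in place of columns.
\end{lemma}

\begin{proof}
Let $G$ be the cone of $f$ taken column by column, so that $\Tot G=\Cone(\Tot f)$. The usual contraction of the cone of a homotopy equivalence is a fixed polynomial expression in the map, its inverse and the homotopies. Hence there is a tempered map $h$ of bidegree $(0,1)$ on $G$ with $d''h+hd''=1$. Put $d=d'+d''$ and $\theta=d'h+hd'$. Then $dh+hd=1+\theta$, so that $1+\theta$ commutes with $d$. The map $\theta$ is tempered and has bidegree $(-1,1)$, whence $\theta^{n+1}=0$ in total degree $n$. In this degree $1+\theta$ has the inverse $\sum_{j=0}^n(-\theta)^j$, and by T1 these inverses form a tempered map. Thus $h(1+\theta)^{-1}$ is a tempered contraction of $\Tot G$.
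\end{proof}

\begin{paragr}\tit{Chains of a finite category}\label{chains}
For a finite category $A$, let $\Ch(A)$ be the normalized integral chain complex of its nerve. A basis of $\Ch_n(A)$ is given by the strings of $n$ composable arrows none of which is an identity. In degree $n$, the differential has norm at most $n+1$, a functor induces a map of norm at most $1$, and a natural transformation induces a homotopy of norm at most $n+1$. We obtain a functor
\[
\Ch:\Catf\to\K
\]
which inverts every functor having a left or right adjoint. We denote by $\Wt$ the class of functors that it inverts.

Let $v:A\to C$ be an arrow of $\Catf$. As in Quillen's proof of Theorem~A, form the double complex
\[
E(A)_{p,q}=\bigoplus_{c_0\to\dots\to c_p}\Ch_q(A/c_0)=\bigoplus_{a_0\to\dots\to a_q}\Ch_p\bigl(v(a_q)\backslash C\bigr)\ ,
\]
where the sums run over strings without identities. The two expressions describe its columns and its rows. Each category $v(a_q)\backslash C$ has an initial object, so its chain complex contracts onto $\Z$ by a homotopy of norm at most $1$. By lemma~\ref{perturb}, applied to rows, the augmentation
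\begin{equation}\label{augm}
\Tot E(A)\to\Ch(A)
\end{equation}
is a tempered equivalence. It is natural for functors over $C$.
\end{paragr}

\begin{thm}\label{temploc}
The class $\Wt$ is a basic localizer of $\Catf$.
\end{thm}

\begin{proof}
Condition LA holds for the class of arrows inverted by any functor. If $A$ has a terminal object, then $A\to e$ has a right adjoint, which gives LB. Let $u:A\to B$ be a functor over $C$ such that each $u/c$ lies in $\Wt$. Choose tempered inverses and homotopies for the maps $\Ch(u/c)$. As $C$ has finitely many objects, a single polynomial with non-negative coefficients serves for all of them. Each column of $E(A)\to E(B)$ is a direct sum of maps $\Ch(u/c)$, so lemma~\ref{perturb} shows that $\Tot E(A)\to\Tot E(B)$ is a tempered equivalence. By~\eqref{augm}, so is $\Ch(u)$.
\end{proof}

\noindent
The rest of this section provides two tools for computing in $\K$. Let $J$ be the opposite of the category of the ordered sets $[0]$, $[1]$, $[2]$ and strictly increasing maps. A functor $F:J\to\Catf$ consists of categories $F_0$, $F_1$, $F_2$ and face functors $d_i$. Its Grothendieck construction $\int F$ is a finite category, cofibred over $J$.

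\begin{lemma}\label{groth}
The complex $\Ch(\int F)$ is isomorphic in $\K$ to the total complex of
\[
\Ch(F_2)\xrightarrow{\ d_0-d_1+d_2\ }\Ch(F_1)\xrightarrow{\ d_0-d_1\ }\Ch(F_0)\ .
\]
\end{lemma}

\begin{proof}
Apply~\eqref{augm} to $\int F\to J$. The direct image functors $(\int F)/j\to F_j$ are natural in $j$ and have right adjoints. By lemma~\ref{perturb}, $\Ch(\int F)$ is thus isomorphic in $\K$ to $\Tot(B\otimes_J\Ch(F))$, where $B$ is the complex of abelian presheaves $j\mapsto\Ch(j\backslash J)$ on $J$. This is a bounded resolution of the constant presheaf $\Z$ by finite sums of free representable presheaves. Another such resolution is given by $L_p=\Z\Hom_J(-,[p])$, since its value at $[m]$ is the complex of oriented chains of the $m$-simplex. The total complex in the statement is $\Tot(L\otimes_J\Ch(F))$.

A homotopy equivalence between $B$ and $L$, with its inverse and homotopies, consists of finitely many matrices whose entries are integral combinations of arrows of $J$. These arrows act on $\Ch(F)$ with norm at most $1$. The induced maps and homotopies of total complexes are therefore bounded, hence tempered.
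\end{proof}

\begin{paragr}\tit{Tempered resolutions}\label{defres}
Let $M$ be a finite monoid and $R=\Z M$, with basis $M$. A \emph{based module} is an $R$-module whose underlying group is based. A \emph{tempered resolution} of a based left module $V$ is a resolution $P\to V$ such that:
\begin{itemize}
\item[a)] there is a finite list of based projective modules such that each $P_n$, with its basis, is a finite direct sum of members of the list;
\item[b)] the augmented complex is tempered, and has a tempered $\Z$-linear contraction.
\end{itemize}
The normalized bar resolution of $V$ is an example.
\end{paragr}

\begin{lemma}\label{compare}
Let $P\to V$ and $P'\to V'$ be tempered resolutions. Every $R$-linear map $V\to V'$ lifts to a tempered $R$-linear chain map $P\to P'$, which is unique up to tempered $R$-linear homotopy. For a based right module $U$, the object
\[
U\otimes^{\mathrm t}V=U\otimes_RP
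\]
of $\K$ is independent of $P$ up to canonical isomorphism, and is an additive functor of~$V$.
\end{lemma}

\begin{proof}
Put $P'_{-1}=V'$, and let $s$ be a tempered contraction of the augmented complex $P'$. By condition~(\emph{a}), there is a constant $c$ such that the action maps $\mu:R\otimes P'_m\to P'_m$ have norm at most $c$, and the action maps of the $P_n$ have $R$-linear sections $\sigma:P_n\to R\otimes P_n$ of norm at most $c$. If $g:P_n\to P'_{m-1}$ is $R$-linear and $dg=0$, then $g^\sharp=\mu(1\otimes sg)\sigma$ is $R$-linear, and
\[
dg^\sharp=g\ ,\qquad\|g^\sharp\|\leqslant c^2\,\|s_{m-1}\|\,\|g\|\ .
\]
A lifting is defined inductively by $f_n=(f_{n-1}d)^\sharp$, and a homotopy between two tempered liftings by $t_n=(f_n-f'_n-t_{n-1}d)^\sharp$. Both are tempered, by T2.

For each member $L$ of the two lists, $U\otimes_RL$ is a free abelian group of finite rank; choose a basis of it. On each of the finitely many lattices $\Hom_R(L,L')$, the linear map $U\otimes_R-$ is bounded. If $g=(g_{ij})$ is an $R$-linear map between sums of members of the lists, then
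\[
\|U\otimes_Rg\|\leqslant\max_j\sum_i\|U\otimes_Rg_{ij}\|\qquad\text{and}\qquad\max_j\sum_i\|g_{ij}\|\leqslant r\|g\|\ ,
\]
where $r$ is the largest rank of a member. Hence $U\otimes_R-$ preserves tempered maps, and the last assertion follows from the first.
\end{proof}

\section{Finite categories attached to transducers}

\begin{paragr}\tit{Transducers}\label{deftrans}
A \emph{transducer} consists of non-empty finite sets $\Lambda$ (the alphabet) and $Q$ (the states), a map $\tau:\Lambda\times Q\to Q\times\Lambda$, a partially defined map $\omega:Q\to\Lambda$, and three maps $\iota_0,\iota_1,\iota_2:\Lambda\to Q$. For $k=0,1,2$ and a word $a_1\dots a_{n+1}$ over $\Lambda$, with $n\geqslant0$, put
\begin{equation}\label{run}
q_n=\iota_k(a_{n+1})\ ,\qquad(q_{j-1},b_j)=\tau(a_j,q_j)\quad\text{for }j=n,\dots,1\ ,
\end{equation}
and
\[
T_k(a_1\dots a_{n+1})=\omega(q_0)\,b_1\dots b_n
\]
if $\omega(q_0)$ is defined. A partial map on non-empty words obtained in this way is called \emph{sequential}. It is computed by a device with finite memory which reads from right to left, writes the letter in position $j+1$ after reading position $j$, and finally either writes the first letter or rejects the word. The identity and the nowhere defined map are sequential. Any three sequential maps over the same alphabet come from one transducer, obtained by taking the disjoint union of the sets of states.

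Let $V$ be the complex with zero differential given by $V_n=\Z[\Lambda^{n+1}]$ for $n\geqslant0$. We regard $T_k$ as an endomorphism of $V$, sending to $0$ the words on which it is not defined, and put
\[
\delta=T_0-T_1+T_2:V\to V\ .
\]
\end{paragr}

\begin{paragr}\tit{The monoid of a transducer}\label{defmonoid}
Let $M$ be the set of formal symbols
\[
1\,,\quad z\,,\quad\varepsilon\,,\quad\ell_a\,,\quad r_a\,,\quad q\,,\quad qr_a\qquad(a\in\Lambda,\ q\in Q)\ .
\]
The element $1$ is a unit. The product of two other elements is $z$, except in the following cases:
\begin{gather*}
\varepsilon\cdot\varepsilon=\varepsilon\,,\qquad\varepsilon\cdot\ell_a=\ell_a\cdot\varepsilon=\ell_a\,,\qquad\varepsilon\cdot q=q\,,\qquad\varepsilon\cdot qr_a=qr_a\,,\\
q\cdot r_a=qr_a\,,\qquad\ell_a\cdot q=q'r_b\quad\text{if }\tau(a,q)=(q',b)\ .
\end{gather*}
This product is associative. Indeed, both products of three elements different from $1$ and $\varepsilon$ equal $z$. For the other cases, assign to $\varepsilon$ and $\ell_a$ the type $(1,1)$, to $q$ and $qr_a$ the type $(1,0)$, and to $r_a$ the type $(0,0)$. The exceptional products have the form $(i,j)(j,k)=(i,k)$, and $\varepsilon$ acts as an identity whenever the types match.

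We define two pointed left $M$-sets $X_1$, $X_2$ and a pointed right $M$-set $Y$. The action of an element other than $1$ gives the base point $*$, except as indicated:
\[
\begin{aligned}
X_1&=\{*,x\}\amalg\{x_q\}_{q\in Q}\,,&\qquad&q\,x=x_q\,,\quad\varepsilon\,x_q=x_q\,;\\
X_2&=\{*\}\amalg\Lambda\,,&&\varepsilon\,a=a\,;\\
Y&=\{*,y\}\amalg\{y_a\}_{a\in\Lambda}\,,&&y\,\varepsilon=y\,,\quad y\,q=y_{\omega(q)}\ \text{ if $\omega(q)$ is defined.}
\end{aligned}
\]
These are actions, since the only factorizations of $\varepsilon$ and $q$ into two elements other than $1$ are $\varepsilon\varepsilon$ and $\varepsilon q$. Each $\iota_k$ defines a pointed equivariant map $X_2\to X_1$, $a\mapsto x_{\iota_k(a)}$, again denoted by $\iota_k$.
\end{paragr}

\begin{paragr}\tit{The category of a transducer}\label{defN}
For a finite left $M$-set $X$, let $\E(X)$ be the category whose set of objects is $Y\times X$, with one arrow
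\[
(\eta,m,\xi):(\eta,m\xi)\to(\eta m,\xi)
\]
for each element of $Y\times M\times X$, composition being induced by the product of $M$. Its nerve is the two-sided bar construction. Define $F:J\to\Catf$ by
\[
F_2=\E(X_2)\,,\qquad F_1=\E(X_1)\,,\qquad F_0=e\,,\qquad d_k=\E(\iota_k):F_2\to F_1\ .
\]
The relations between faces hold because $F_0$ is terminal. The \emph{category of the transducer} is the finite category $\N$ obtained from $\int F$ by adjoining two objects, and exactly one arrow from each object of $\int F$ to each of the two.
\end{paragr}

\begin{prop}\label{realize}
The category $\N$ is simply connected, and there is an isomorphism
\[
\Ch(\N)\simeq\Z\oplus\Cone(\delta)[2]
\]
in $\K$. Consequently:
\begin{itemize}
\item[\rm i)] $\N$ is contractible if and only if every $\delta_n$ is bijective;
\item[\rm ii)] $\N$ has the homology of a point over a field $\Bbbk$ if and only if every $\delta_n\otimes\Bbbk$ is bijective;
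\item[\rm iii)] $\N$ is $\Wt$-aspherical if and only if every $\delta_n$ is bijective and $(\|\delta_n^{-1}\|)$ is tempered.
\end{itemize}
\end{prop}

\begin{proof}
Put $R=\Z M$. The element $z$ is a central idempotent, so $R=\Z z\times\bar R$ with $\bar R=R/\Z z$. In particular the trivial module $\Z$ is projective, and so are $\bar R\varepsilon$ and $\bar R(1-\varepsilon)$. The last two have the respective bases
\[
\{\varepsilon,\ \ell_a\}\qquad\text{and}\qquad\{1-\varepsilon,\ q,\ r_a,\ qr_a\}\ .
\]
For $X=X_1$, $X_2$ or $Y$, the module $\Z X$ is the direct sum of $\Z{*}$ and of the $\bar R$-module $\bar X=\Z X/\Z{*}$. By lemma~\ref{compare}, applied to the bar resolution, we have
\begin{equation}\label{split}
\Ch(\E(X_i))=\Z Y\otimes^{\mathrm t}\Z X_i\simeq\Z\oplus(\bar Y\otimes^{\mathrm t}\bar X_i)\ ,
\end{equation}
naturally for pointed equivariant maps, where $\Z$ corresponds to the object $(*,*)$. The two mixed terms vanish, because $z$ acts by zero on $\bar Y$ and on the resolutions that we now construct.
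\smallbreak

\noindent\textbf{Two resolutions.} Put
\[
\begin{aligned}
P^2_n&=\bar R\varepsilon\otimes\Z[\Lambda^{n+1}]\,,&\quad d(m\otimes a_1\dots a_{n+1})&=m\ell_{a_1}\otimes a_2\dots a_{n+1}\,,\\
P^1_n&=\bar R(1-\varepsilon)\otimes\Z[\Lambda^{n}]\,,&d(m\otimes b_1\dots b_n)&=mr_{b_1}\otimes b_2\dots b_n\,,
\end{aligned}
\]
with augmentations $P^2_0\to\bar X_2$, $m\otimes a\mapsto ma$, and $P^1_0\to\bar X_1$, $m\mapsto mx$. Call a basis element \emph{short} if its first factor is $\varepsilon$, $1-\varepsilon$ or some $q$, and \emph{long} otherwise. In each augmented complex, the differential annihilates the long elements. It maps the short elements of degree $n\geqslant1$ bijectively onto the long elements of degree $n-1$, and those of degree $0$ bijectively onto the basis of $\bar X_i$. There is thus a $\Z$-linear contraction of norm $1$, and $P^i$ is a tempered resolution of $\bar X_i$.

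We have $\bar Y\varepsilon=\Z y$ and $\bar Y(1-\varepsilon)=\bigoplus_a\Z y_a$, and the elements $\ell_a$, $r_a$ annihilate $\bar Y$. Hence both complexes $\bar Y\otimes_RP^i$ are identified with $V$, by
\[
y\otimes a_1\dots a_{n+1}\mapsto a_1\dots a_{n+1}\qquad\text{and}\qquad y_a\otimes b_1\dots b_n\mapsto a\,b_1\dots b_n\ .
\]

\noindent\textbf{The maps induced by the faces.} With the notation of~\eqref{run}, define an $R$-linear map $\varphi_k:P^2\to P^1$ by
\[
\varphi_k(m\otimes a_1\dots a_{n+1})=mq_0\otimes b_1\dots b_n\ .
\]
It has norm $1$, it commutes with the differentials because $q_0r_{b_1}=\ell_{a_1}q_1$, and it lifts $\iota_k:\bar X_2\to\bar X_1$. Under the above identifications, $\bar Y\otimes_R\varphi_k=T_k$.
\smallbreak

\noindent\textbf{Conclusion.} The functors $d_k$ preserve the base objects. The double complex of lemma~\ref{groth} is therefore the direct sum of $\Z\xrightarrow{1}\Z\xrightarrow{0}\Z$ and of the double complex of reduced chains. In the latter the term indexed by $0$ vanishes, and by~\eqref{split} and the preceding computation, the map $d_0-d_1+d_2$ is isomorphic in $\K$ to $\delta$. Thus
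\[
\Ch({\textstyle\int}F)\simeq\Z\oplus\Cone(\delta)[1]\ .
\]
In particular $\int F$ is connected. The nerve of $\N$ is the unreduced suspension of that of $\int F$. So $\N$ is simply connected, and $\Ch(\N)$ is the double mapping cylinder of the augmentations $\Z\leftarrow\Ch(\int F)\to\Z$. This gives the stated isomorphism.

Assertion~(ii) follows, and so does~(i), by the theorems of Hurewicz and Whitehead. The object $\Z$ of $\K$ has endomorphism ring $\Z$, hence is indecomposable. So $\N$ is $\Wt$-aspherical if and only if $\Cone(\delta)$ is zero in $\K$, that is, if and only if $\delta$ is invertible in $\K$. As $V$ has zero differential, homotopic endomorphisms of $V$ are equal, which proves~(iii).
\end{proof}

\begin{ex}\label{counter}
Take $\Lambda=\{0,1\}$, $Q=\{0,1,2\}$, and
\[
\tau(a,q)=\bigl(a+\lfloor q/2\rfloor,\ q\bmod2\bigr)\,,\qquad\iota_1(a)=a\,,\qquad\iota_0(a)=\iota_2(a)=a+1\ .
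\]
Put $\omega(0)=0$ and $\omega(1)=1$, and leave $\omega(2)$ undefined. Then $T_1$ is the identity, while $T=T_0=T_2$ adds $1$ to a number written in binary, and is undefined on the words $1\dots1$. On $V_n$ we have $T^{2^{n+1}}=0$, so $\delta_n=2T-1$ has the inverse $-\sum_j2^jT^j$. The iterates of $0\dots0$ run once through all words of length $n+1$, whence
\[
\|\delta_n^{-1}\|\ \geqslant\ \sum_{0\leqslant j<2^{n+1}}2^j\ =\ 2^{2^{n+1}}-1\ .
\]
This sequence is not tempered. Here $M$ has $16$ elements, and $\N$ has $4\cdot3+4\cdot5+1+2=35$ objects.
\end{ex}

\begin{thm}\label{notminimal}
The basic localizer $\Wt\cap\Winf$ of $\Catf$ is strictly smaller than $\Winf$. More precisely, the category of example~\ref{counter} is contractible, but is not $\Wt$-aspherical.
\end{thm}

\begin{proof}
Combine theorem~\ref{temploc}, proposition~\ref{realize} and example~\ref{counter}.
\end{proof}

\begin{rem}
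The class $\Wt\cap\Winf$ is the class of arrows inverted by a functor, so it is stable under retracts and has the two-out-of-six property. It is also stable under passage to opposite categories. Adding these conditions to the definition of a basic localizer therefore does not restore minimality.
\end{rem}

\section{Homotopy exact squares and derivators on finite categories}

\noindent
\emph{In this section, Turing machines are deterministic, and start on the first cell of a blank tape which is infinite to the right. A head which tries to move left from the first cell stays there, and a halted machine keeps its configuration.}

\begin{lemma}\label{machine}
From a Turing machine $\mu$ one can compute a finite category $\N(\mu)$ with the following properties. If $\mu$ does not halt, then $\N(\mu)$ is contractible. If $\mu$ halts, then $\N(\mu)$ has non-zero reduced homology over every field.
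\end{lemma}

\begin{proof}
A letter of $\Lambda$ consists of a tape symbol, possibly a state of $\mu$, and possibly a marker. A word is \emph{admissible} if exactly one letter carries a state and exactly one carries the marker. It then describes a piece of tape, the position and state of the head, and the position of the marker. The \emph{initial} word of a given length has blank tape, and its first letter carries the initial state and the marker. Define a partial map $T$ on admissible words as follows.
\begin{itemize}
\item[--] If the marker is not on the last letter, perform one step of $\mu$ and move the marker one place to the right. The result is undefined if the head leaves the word on the right.
\item[--] If the marker is on the last letter, the result is the initial word of the same length if the state is halting, and is undefined otherwise.
\end{itemize}
On other words $T$ is undefined. This map is sequential. Indeed, the last letter, which is read first, tells which case applies. In the first case, the new letter in position $j+1$ depends only on the old letters in positions $j$, $j+1$, $j+2$. In the second case, all new letters but the first are blank. In both cases, finite memory suffices to decide at the end whether the result is defined, and to write its first letter.

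Take $T_0=T$, let $T_1$ be the identity and let $T_2$ be nowhere defined, so that $\delta=T-1$. A transducer for these maps, and hence its category $\N(\mu)$, can be computed from $\mu$.

The marker advances in the first case, so every periodic orbit of $T$ contains an initial word. During its first $n$ steps, $\mu$ stays within the first $n+1$ cells. Hence the initial word of length $n+1$ is periodic if and only if $\mu$ halts in at most $n$ steps. If $\mu$ does not halt, $T$ has no periodic point and is nilpotent on each $V_n$, so every $\delta_n$ is bijective. If $\mu$ halts, the sum of the words in a periodic orbit is a non-zero element of the kernel of some $\delta_n\otimes\Bbbk$, for every field $\Bbbk$. We conclude by proposition~\ref{realize}.
\end{proof}

\begin{paragr}\tit{The first-order theory of derivators on finite categories}\label{firstorder}
Call a finite category \emph{coded} if its sets of objects and of arrows are initial segments of $\NN$. Coded categories, with the functors and natural transformations between them, can be listed effectively. Constructions such as sums, products and comma categories will tacitly be replaced by effectively chosen coded copies.

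Consider the many-sorted first-order language which has, for each coded category $A$, sorts for the objects and the arrows of $\D(A)$, and symbols for source, target, identities and the graph of composition. It also has function symbols for the functors $u^*$, $u_*$, $u_!$, for the units and counits of the two adjunctions, and for the natural transformations $\alpha^*$.

Strict $2$-functoriality and the axioms Der~1 to Der~4 form a recursively enumerable set of sentences of this language. Finiteness is essential for Der~2: its hypothesis, that $a^*(\varphi)$ be invertible for all objects $a$ of $A$, is a finite conjunction. Being triangulated is likewise expressed by a recursively enumerable set of sentences. We write $\mathrm{Ex}(A)$ for the sentence stating that $p_A^*$ is fully faithful. By~\ref{locder}, it says that $\mathcal D_A$ satisfies base change.

After a choice of adjoints, any derivator gives a model of the axioms. Conversely, a model gives a derivator with domain $\Catf$. To see this, choose for each finite category an isomorphism with a coded one, the identity if it is already coded. Conjugation by these isomorphisms is a strict $2$-functor, which one composes with the model.
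\end{paragr}

\begin{thm}\label{independence}
Let $\D_0$ be a derivator with domain $\Cat$, and suppose that there is a field over which all $\W_{\D_0}$-aspherical finite categories have the homology of a point \emph{(for example, the derivator of spaces, of spectra, or of complexes over a non-zero commutative ring)}. Let $\Theta$ be a recursively enumerable set of sentences true in $\D_0$. Then there is a computable sequence $(\N_i)_{i\in\NN}$ of contractible finite categories with the following property.

For every subset $S$ of $\NN$, there is a derivator with domain $\Catf$ which satisfies $\Theta$, and in which the homotopy exact square $\mathcal D_{\N_i}$ satisfies base change if and only if $i\in S$.
\end{thm}

\begin{proof}
We may assume that $\Theta$ contains the axioms of derivators. As $\D_0$ has domain $\Cat$, contractible categories are $\W_{\D_0}$-aspherical. By lemma~\ref{machine} and the hypothesis on $\D_0$,
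\begin{equation}\label{truth}
\mathrm{Ex}(\N(\mu))\text{ is true in }\D_0\quad\Longleftrightarrow\quad\mu\text{ does not halt.}
\end{equation}

A \emph{pattern} is a pair $(n,I)$ with $n\geqslant1$ and $I\subset\{0,\dots,n-1\}$. Given a program $\pi$ without input and an integer $i$, we can compute a machine $\mu(\pi,i)$ which runs $\pi$, and halts if and only if $\pi$ returns a pattern $(n,I)$ with $i<n$ and $i\notin I$. Let $\psi(\pi,n,I)$ be the sentence
\[
\bigwedge_{i\in I}\mathrm{Ex}\bigl(\N(\mu(\pi,i))\bigr)\ \wedge\bigwedge_{i<n,\ i\notin I}\neg\,\mathrm{Ex}\bigl(\N(\mu(\pi,i))\bigr)\ .
\]
By Kleene's recursion theorem, there is a program $\pi$ which searches for a pattern $(n,I)$ together with a proof of $\neg\psi(\pi,n,I)$ from $\Theta$, and returns the first pattern it finds.

Suppose that $\pi$ returns $(n,I)$. For $i<n$, the machine $\mu(\pi,i)$ then halts exactly when $i\notin I$. By~\eqref{truth}, $\psi(\pi,n,I)$ is true in $\D_0$. This is impossible, since its negation follows from $\Theta$. So $\pi$ never returns, and this has two consequences. First, no $\mu(\pi,i)$ halts, so the categories $\N_i=\N(\mu(\pi,i))$ are contractible. Second, $\psi(\pi,n,I)$ is consistent with $\Theta$ for every pattern. Every finite subset of
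\[
\Theta\ \cup\ \{\mathrm{Ex}(\N_i)\mid i\in S\}\ \cup\ \{\neg\,\mathrm{Ex}(\N_i)\mid i\notin S\}
\]
is therefore consistent. By G\"odel's completeness theorem this set has a model, which by~\ref{firstorder} gives the required derivator.
\end{proof}

\begin{thm}\label{main}
Let $\lambda\leqslant\kappa$ be an infinite cardinal. The following conditions are equivalent:
\begin{itemize}
\item[\rm a)] $\lambda$ is uncountable;
\item[\rm b)] $\Winf$ is the smallest basic localizer of $\Cat_\lambda$;
\item[\rm c)] the homotopy exact squares of $\Cat_\lambda$ satisfy base change in every derivator with domain $\Cat_\lambda$;
\item[\rm d)] they satisfy base change in every triangulated derivator with domain $\Cat_\lambda$.
\end{itemize}
\end{thm}

\begin{proof}
The implication (\emph{a})~$\Rightarrow$~(\emph{b}) is proposition~\ref{uncountable}. Under~(\emph{b}), a homotopy exact square is $\W_\D$-exact for every $\D$, which gives~(\emph{c}) by~\ref{locder}. Clearly (\emph{c}) implies~(\emph{d}). Finally, apply theorem~\ref{independence} to the derivator of spectra, to the axioms of triangulated derivators, and to $S=\varnothing$. This shows that~(\emph{d}) fails for $\lambda=\aleph_0$.
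\end{proof}

\begin{rem}
Letting $S$ vary, one obtains $2^{\aleph_0}$ triangulated derivators on $\Catf$, no two of which satisfy base change for the same homotopy exact squares. By theorem~\ref{main}, those with $S\neq\NN$ do not extend to countable categories, and do not even embed fully faithfully in the restriction of a derivator defined on countable categories. Their construction is not explicit. In particular, we do not claim that the category of example~\ref{counter} fails to be aspherical in some derivator.
\end{rem}

\begin{rem}
The phenomenon cannot be seen on finite ordered sets. Let $\D$ be a derivator on $\Catf$, and $f:A\to B$ a weak homotopy equivalence of finite ordered sets. By simplicial approximation~\cite{HV}, there is a map $g$ from an iterated barycentric subdivision of $B$ to $A$ such that $fg$ is joined to the iterated last vertex map by a zigzag of natural transformations. Last vertex maps lie in $\W_\D$ by LC, so $fg\in\W_\D$. The same argument, applied to $g$, gives a map $g'$ with $gg'\in\W_\D$. As $\W_\D$ has the two-out-of-six property, $f\in\W_\D$.
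\end{rem}

\section{Basic localizers which do not define derivators}

\noindent
\emph{In this section, all basic localizers and derivators have domain $\Cat$.}

\begin{paragr}\tit{The prederivator of a basic localizer}\label{defHot}
For a basic localizer $\W$ and a small category $A$, let $\Hot_\W(A)$ be the localization of $\Homint(A^\circ,\Cat)$ at the morphisms which lie objectwise in $\W$. We impose no smallness condition on its sets of morphisms. One calls $\W$ \emph{accessible} if it is the smallest basic localizer containing some small set of functors.

Model categories are assumed complete, cocomplete and locally small. Such a category $\mathcal C$ defines a derivator~\cite{CiDer}, whose basic localizer is denoted by $\W_{\mathcal C}$. The derived mapping space from the homotopy colimit of a constant diagram of shape $A$ and value $X$ to an object $X'$ is the space of maps from the nerve of $A$ to $\Map(X,X')$. Thus $u\in\W_{\mathcal C}$ if and only if $\Map(u,K)$ is a weak equivalence for each of the small Kan complexes $K=\Map(X,X')$. Here and below, a category is identified with its nerve, and a group with a category having one object.
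\end{paragr}

\begin{paragr}\tit{Vop\v{e}nka's principle}\label{defVP}
A \emph{graph} is a set with a binary relation. The universe $\U$ satisfies \emph{Vop\v{e}nka's principle} if there is no family $(\Gamma_\beta)_{\beta<\kappa}$ of small graphs which is \emph{rigid}, in the sense that there are no morphisms $\Gamma_\beta\to\Gamma_\gamma$ for $\beta\neq\gamma$ and no endomorphisms other than identities~\cite[chapter~6]{AR}. If a rigid family exists, its members can be taken non-empty and connected, since graphs embed fully in connected graphs~\cite{PT}. The principle implies that $\U$ contains measurable cardinals~\cite[appendix]{AR}, so it fails when $\kappa$ is the least inaccessible cardinal.
\end{paragr}

\begin{paragr}\tit{Prze\'zdziecki's functor}\label{prz}
In~\cite[sections~4 and~5]{Pr}, a functor $\Phi$ from graphs to groups is constructed by amalgamating finite groups, finitely many for each vertex and each edge. It takes small graphs to small groups. Put $\Phi_0=\Phi(\varnothing)$, and let $\Phi_1$ be the value of $\Phi$ on a single vertex without edges. A vertex $v$ of $\Gamma$ thus gives a homomorphism $\Phi(v):\Phi_1\to\Phi(\Gamma)$. We use the following properties.
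\begin{itemize}
\item[P1] The group $\Phi_0$ is finite and non-trivial, and $\Phi_1$ is finitely generated.
\item[P2] Inclusions of subgraphs induce injections, and $\Phi(\Gamma)$ is the union of the groups of the finite subgraphs of $\Gamma$.
\item[P3] A non-trivial homomorphism $\Phi(\Gamma)\to\Phi(\Gamma')$ is conjugate to $\Phi(f)$ for a unique $f:\Gamma\to\Gamma'$. If it is the identity on $\Phi_0$, it equals $\Phi(f)$.
\item[P4] A homomorphism from $\Phi(\Gamma)$ to a group is trivial as soon as it is trivial on $\Phi_0$.
\end{itemize}
\end{paragr}

\begin{paragr}\tit{The localizer of a rigid family}\label{defW}
Let $(\Gamma_\beta)_{\beta<\kappa}$ be a rigid family of small connected graphs, and choose a vertex $v_\beta$ in each. Write $j_\beta:\Phi_0\to\Phi(\Gamma_\beta)$ for the inclusion. A group $H$, not necessarily small, is called \emph{local} if:
\begin{itemize}
\item[a)] every homomorphism $\Phi_0\to H$ extends uniquely along each $j_\beta$;
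\item[b)] for $\beta\neq\gamma$, any homomorphisms $f:\Phi(\Gamma_\beta)\to H$ and $g:\Phi(\Gamma_\gamma)\to H$ with $f\Phi(v_\beta)=g\Phi(v_\gamma)$ are trivial.
\end{itemize}
Let $\W_\Gamma$ be the class of functors $A\to B$ in $\Cat$ which induce an equivalence of groupoids $\Homint(B,H)\to\Homint(A,H)$ for every local group $H$. These groupoids model the spaces of maps into the nerve of $H$, and a category $A$ over $C$ is the homotopy colimit of the $A/c$. Hence $\W_\Gamma$ is a basic localizer.

By~(\emph{a}), each $j_\beta$ belongs to $\W_\Gamma$. For $\beta\neq\gamma$, let $B_{\beta\gamma}$ be the Grothendieck construction of $\Phi(\Gamma_\beta)\leftarrow\Phi_1\to\Phi(\Gamma_\gamma)$, which is a homotopy pushout~\cite{Th}. It is $\W_\Gamma$-aspherical, by~(\emph{b}) and van Kampen's theorem.

For $S\subset\kappa$, put $G_S=\Phi(\coprod_{\beta\in S}\Gamma_\beta)$, and let $G=G_\kappa$; an ordinal is identified with the set of smaller ordinals. By P2, the $G_S$ are subgroups of $G$, and those with $S$ finite cover $G$. For $\alpha<\kappa$, consider the subgroup
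\[
H_\alpha=\bigcup_{S\subset\kappa\text{ finite}}(G_{\alpha\cup S})^{\NN}\ \subset\ G^{\NN}\ .
\]
\end{paragr}

\begin{lemma}\label{local}
The groups $G$ and $H_\alpha$ are local.
\end{lemma}

\begin{proof}
By P4, the trivial homomorphism $\Phi_0\to G$ has only the trivial extension along $j_\beta$. A non-trivial one is conjugate to the inclusion. By P3, the extensions of the inclusion correspond to the maps $\Gamma_\beta\to\coprod_\gamma\Gamma_\gamma$, and by connectedness and rigidity there is exactly one such map. This proves~(\emph{a}) for $G$. In~(\emph{b}), $f$ and $g$ agree on $\Phi_0$, so by P4 both are non-trivial if one is. Their common restriction to $\Phi_1$ would then be conjugate to both $\Phi(v_\beta)$ and $\Phi(v_\gamma)$, contrary to P3.

For $H_\alpha$, condition~(\emph{b}) and the uniqueness in~(\emph{a}) follow coordinate by coordinate. As $\Phi_0$ is finite, a homomorphism $\Phi_0\to H_\alpha$ takes its values in some $(G_{\alpha\cup S})^\NN$ with $S$ finite. By P3, each coordinate is trivial or is conjugate to the inclusion by an element of $G_{\alpha\cup S}$. Its extension to $\Phi(\Gamma_\beta)$ therefore takes its values in $G_{\alpha\cup S\cup\{\beta\}}$. Together these extensions define a homomorphism to $H_\alpha$.
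\end{proof}

\begin{prop}\label{noproduct}
Put $\W=\W_\Gamma$. The object $\Phi_0$ has no countably infinite power in $\Hot_\W(e)$. Moreover, if $\NN$ is regarded as a discrete category, the functor $p_\NN^*:\Hot_\W(e)\to\Hot_\W(\NN)$ has no right adjoint.
\end{prop}

\begin{proof}
For $\beta<\kappa$, let $s_\beta=j_\beta^{-1}\Phi(v_\beta):\Phi_1\to\Phi_0$, a morphism of $\Hot_\W(e)$. Suppose that one of the assertions fails. Then there are a small category $P$ and morphisms $\mathrm{pr}_i:P\to\Phi_0$ of $\Hot_\W(e)$, for $i\in\NN$, with the following property:
\begin{itemize}
\item[$(*)$] for every sequence $(\beta_i)$ in $\kappa$, there is $s:\Phi_1\to P$ in $\Hot_\W(e)$ such that $\mathrm{pr}_i\,s=s_{\beta_i}$ for all $i$.
\end{itemize}
This is clear if the power exists. If the right adjoint exists, take $P=p_{\NN*}p_\NN^*\Phi_0$ and the components of the counit. Indeed, the family $(j_{\beta_i})$ is invertible in $\Hot_\W(\NN)$, so the $s_{\beta_i}$ are the components of a morphism $p_\NN^*\Phi_1\to p_\NN^*\Phi_0$.

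For a local group $H$, the set $[A,H]$ of isomorphism classes of functors $A\to H$ defines a presheaf on $\Hot_\W(e)$, natural in $H$. Let $\xi\in[\Phi_0,G]$ be the class of the inclusion. Then $s_\beta^*\xi$ is the class of $\Phi(v_\beta):\Phi_1\to G$. Represent $\mathrm{pr}_i^*\xi$ by a functor $f_i:P\to G$. Since $P$ is small and $\kappa$ is regular, all the $f_i$ take their values in a single $G_\alpha$ with $\alpha<\kappa$. They thus define a functor $f:P\to H_\alpha$.

Apply~$(*)$ with $\beta_i=\alpha+i$. As $H_\alpha$ is local, the class $s^*[f]$ is defined; let $h:\Phi_1\to H_\alpha$ represent it. By P1, $h$ takes its values in $(G_{\alpha\cup S})^\NN$ for some finite $S$. By naturality for the $i$-th projection $H_\alpha\to G$, the coordinate $h_i$ represents $s^*\mathrm{pr}_i^*\xi=s_{\beta_i}^*\xi$. It is therefore conjugate in $G$ to $\Phi(v_{\beta_i})$, and in particular non-trivial. By P3, applied to $h_i:\Phi_1\to G_{\alpha\cup S}$, it is also conjugate to $\Phi(v)$ for a vertex $v$ of some $\Gamma_\gamma$ with $\gamma\in\alpha\cup S$. The uniqueness in P3 gives $v=v_{\beta_i}$. Hence $\alpha+i\in S$ for every $i$, which contradicts the finiteness of $S$.
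\end{proof}

\begin{prop}\label{nomodel}
There is no model category $\mathcal C$ such that $\W_{\mathcal C}=\W_\Gamma$.
\end{prop}

\begin{proof}
As $G$ is local and contains $\Phi_0$, the functor $\Phi_0\to e$ is not in $\W_\Gamma$. By~\ref{defHot}, it suffices to prove the following: if $K$ is a small Kan complex such that $\Map(-,K)$ takes $\W_\Gamma$ to weak equivalences, then $K\to\Map(\Phi_0,K)$ is a weak equivalence.

A map $f:\Phi_0\to K$ extends up to homotopy to maps $f_\beta:\Phi(\Gamma_\beta)\to K$, for all $\beta<\kappa$. There are fewer than $\kappa$ homotopy classes of maps $\Phi_1\to K$. So there are $\beta\neq\gamma$ such that $f_\beta\Phi(v_\beta)$ and $f_\gamma\Phi(v_\gamma)$ are homotopic. Then $f$ factors up to homotopy through the homotopy pushout $B_{\beta\gamma}$. This category is $\W_\Gamma$-aspherical, so $f$ is homotopic to a constant map.

The same applies to $\Map(L,K)$ in place of $K$, for any small simplicial set $L$. This means that the split injection $[L,K]\to[L,\Map(\Phi_0,K)]$ is surjective for all such $L$, which proves the assertion.
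\end{proof}

\begin{thm}\label{vopenka}
The following conditions on the universe $\U$ are equivalent:
\begin{itemize}
\item[\rm a)] $\U$ satisfies Vop\v{e}nka's principle;
\item[\rm b)] every basic localizer is accessible;
\item[\rm c)] every basic localizer is the class of weak equivalences of a model structure on $\Cat$;
\item[\rm d)] for every basic localizer $\W$, the prederivator $\Hot_\W$ is a derivator;
\item[\rm e)] for every basic localizer $\W$, the category $\W^{-1}\Cat$ has countable products;
\item[\rm f)] every basic localizer is of the form $\W_{\mathcal C}$ for a model category $\mathcal C$.
\end{itemize}
\end{thm}

\begin{proof}
Under~(\emph{a}), a full subcategory of a locally presentable category which is closed under filtered colimits is accessible~\cite[theorem~6.17]{AR}. A basic localizer $\W$ is closed under filtered colimits in the category of arrows of $\Cat$~\cite[proposition~2.4.12]{Ast}. Its elements are therefore filtered colimits of elements of a small subset. By the same closure property, the basic localizer generated by this subset is $\W$. This proves (\emph{a})~$\Rightarrow$~(\emph{b}).

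The implication (\emph{b})~$\Rightarrow$~(\emph{c}) is Cisinski's extension of the Thomason model structure to accessible basic localizers~\cite[section~5.2]{CiAst}. Condition~(\emph{c}) implies~(\emph{d}) by~\cite{CiDer}. It implies~(\emph{e}) because the homotopy category of a model category has small products. It implies~(\emph{f}) because the basic localizer of $\Hot_\W$ is $\W$~\cite[proposition~3.1.10]{Ast},~\cite[example~4.7]{Mal}.

If~(\emph{a}) fails, the basic localizer $\W_\Gamma$ of~\ref{defW} is defined. It contradicts~(\emph{d}) and~(\emph{e}) by proposition~\ref{noproduct}, and~(\emph{f}) by proposition~\ref{nomodel}.
\end{proof}

\end{document}
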